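\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\Imag}{\mathrm{Im}\,}
\newcommand{\hyp}{{}_2F_1}

\title{Melting temperature of heavy quarkonium with a holographic potential:\\
a fractional-power correction at finite coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The melting temperatures of heavy quarkonium in the strongly coupled
$\mathcal N=4$ plasma were previously corrected for finite 't~Hooft coupling by
inserting the one-loop free energy into a truncated potential. This gives a
relative shift of order $\lambda^{-1/2}$. We remove the truncation and compute
the probability that the string binding the pair falls into the horizon. Except
for nearly circular orbits, the leading correction then scales as
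$\lambda^{-2/5}$. Its coefficient is a function of one scaling variable, which
we obtain in closed form in both limits. In both it lowers the melting
temperature. We also find the imaginary part of the potential at finite coupling
near the maximal separation of the pair, where it equals
$-2.99\,\lambda^{-1/10}T$. The results are asymptotic at large $\lambda$.
\end{abstract}

\section{Introduction}

The disappearance of heavy quark bound states is a classic probe of the
quark-gluon plasma \cite{MS}. Potential models describe it by a Schr\"odinger
equation with a temperature dependent potential. This is often taken to be the
free energy (F-ansatz) or the internal energy (U-ansatz) of a static pair,
although the potential that governs real-time evolution is complex \cite{Laine}.

For $\mathcal N=4$ super Yang-Mills theory at large $N_c$ and large coupling
$\lambda$, the AdS/CFT duality gives the potential in terms of a string hanging
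above a black brane \cite{Mal,RTY}. Hou and Ren \cite{HR} derived melting
temperatures from it, and relativistic corrections were added in \cite{WHR}. The
one-loop term of the potential is known in vacuum \cite{CHR} and in the plasma
\cite{ZHRY}. Zhang, Wu and Hou \cite{ZWH} used this term to find a relative
decrease of the melting temperatures of order $\lambda^{-1/2}$. They adopted the
U-ansatz, fitted the potential, and cut it off where the free energy vanishes.
They named the complex potential as the missing ingredient.

The complex potential is known at the classical level. The hanging string exists
up to a separation $r_c=0.869/\pi T$. Albacete, Kovchegov and Taliotis
\cite{AKT} continued it to a complex saddle at $r>r_c$ and left its quantum
corrections open. Craft and Scheihing-Hitschfeld \cite{CS} recently derived this
saddle from the real-time path integral. They also found a second saddle, which
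takes over at a finite distance beyond $r_c$. In both works the imaginary part
vanishes for $r\le r_c$. Nonzero estimates in that range \cite{ND} rest on a
prescription for the fluctuations of the tip of the string.

In this paper we compute the potential near $r_c$ and the melting temperature
$T_d$ at large finite $\lambda$, with no thermodynamic ansatz, fit or cutoff.
One mode of the string becomes soft at $r_c$, and the expansion in
$\lambda^{-1/2}$ fails there. Treating this mode non-perturbatively, we find
\begin{equation}
\frac{T_d}{T_\infty}=1-A\,\Phi(w)\,\lambda^{-2/5}+O(\lambda^{-1/2}),
\qquad w\propto\frac{\lambda^{4/5}}{n},
\label{intro}
\end{equation}
for non-relativistic levels with principal quantum number $n$ and angular
momentum $l+\frac12\le0.86\,n$. The classical melting temperature $T_\infty$ and
the constant $A>0$ are given by quadratures. The function $\Phi$ is the same for
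all these levels. The correction of the type found in \cite{ZWH} appears as the
next term.

Several ingredients are known. The zero mode at $r_c$ and the instability of the
second branch of strings were studied in \cite{ASS}. Hashimoto, Murata and
Tanahashi \cite{HMT} expanded the action to cubic order about the unstable
string and suggested its role in string breaking. Mesons of large spin and their
classical melting on circular orbits were treated in \cite{KMMW,PSZ}. Worldsheet
instantons for the tightly bound D7-brane mesons were found in \cite{FL}. We
also use standard results on tunnelling from a cubic well \cite{CL}. A slowly
driven cubic well was studied in \cite{Garg}, and an overdamped thermal analogue
of our driven problem in \cite{RDG}.

Section 2 states the approximations and collects the properties of the classical
string. Section 3 derives the complex potential and the formula for $T_d$.
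Section 4 evaluates this formula, and section 5 discusses its scope.

\section{Setup}

We take $N_c\to\infty$ first and then expand at large
$g=\sqrt\lambda/2\pi$. Energies are measured in units of $\pi T$, and lengths
and times in units of $1/\pi T$. The separation is then $\rho=\pi Tr$ and the
quark mass is $\hat m=m/\pi T$. The relative motion is governed by
\begin{equation}
H=\frac{\vec p^{\,2}}{\hat m}+H_{\rm str}(\rho),
\label{H}
\end{equation}
where $H_{\rm str}$ describes the connected string, with the vacuum quark masses
subtracted. Corrections to (\ref{H}) are of relative order $v^2$, where
$v=\sqrt{g/\hat m}$ is the typical quark velocity at $\rho\sim1$.

A level near melting has $v\sim g/n$. Keeping terms of order $1/g$ while
dropping $v^2$, as in \cite{ZWH}, is therefore consistent at large $\lambda$
only if
\begin{equation}
n\gg\lambda^{3/4}.
\label{range}
\end{equation}
We let $n$ grow as any power of $\lambda$ in this range. We write
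$\ell=l+\frac12$ and keep $\ell/n$ fixed.

Our derivation is an asymptotic expansion of the worldsheet theory, with two
standard physical inputs. The first is that worldsheet perturbation theory is
finite once the quark masses are subtracted. The second is that a string which
has rolled over its potential barrier is absorbed by the horizon, so that an
outgoing boundary condition applies. Closed string emission and absorption, and
recombination of the pair, are suppressed by $1/N_c^2$.

A quarkonium level is a quantized orbit with the string in its ground state. We
define $T_d$ as the lowest temperature at which the probability that the string
stays connected for one radial period drops to $1/2$. When the decay is
exponential, this says that the width equals $\ln2/2\pi$ times the level
spacing. The criterion of zero binding energy used in \cite{HR,ZWH} is not
available without the cutoff, because the potential becomes absorptive while the
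force is still nonzero.

The background is
\begin{equation}
ds^2=y^2(-f\,dt^2+d\vec x^{\,2})+\frac{dy^2}{y^2f}+d\Omega_5^2,
\qquad f=1-y^{-4}.
\end{equation}
A string $y(t,x_3)$ has the Lagrangian
\begin{equation}
L=-g\int dx_3\sqrt{y^4-1+y'^2-\dot y^2/f}.
\label{NG}
\end{equation}
Static solutions have the first integral
$q=(y^4-1)/\sqrt{y^4-1+y'^2}$, and their tip $y_0$ obeys $y_0^4=1+q^2$. The
distance along $x_3$ from an endpoint is
\begin{equation}
X(y;q)=\int_y^\infty\frac{q\,d\bar y}{\sqrt{(\bar y^4-1)(\bar y^4-1-q^2)}}.
\label{X}
\end{equation}
Put $k=y_0^{-4}$ and $c=(2\pi)^{3/2}/\Gamma^2(\frac14)=1.19814$. The separation
$\rho=2X(y_0;q)$ and the energy $gW$ are Euler integrals \cite{RTY,AKT}:
\begin{gather}
\rho=c\,k^{1/4}G(k),\qquad
G(k)=\sqrt{1-k}\;\hyp(\tfrac12,\tfrac34;\tfrac54;k),\label{rho}\\
W=-c\,k^{-1/4}\,\hyp(-\tfrac12,-\tfrac14;\tfrac14;k),\qquad
\frac{dW}{d\rho}=q.\label{W}
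\end{gather}

We need two properties of these functions. First, a Pfaff transformation gives
$\rho=c\,q^{-1/2}\hyp(\frac34,\frac34;\frac54;-q^{-2})$, and the hypergeometric
equation becomes
\begin{equation}
q^2(1+q^2)\frac{d^2\rho}{dq^2}+q\left(\tfrac32q^2-1\right)\frac{d\rho}{dq}+\rho=0.
\end{equation}
Every stationary point of $\rho(q)$ is thus a nondegenerate maximum. Since
$\rho$ vanishes at $q=0$ and $q=\infty$, there is exactly one, which we call the
fold. Near it
\begin{equation}
\rho=\rho_c-b\,(q-q_c)^2+\dots,\qquad b=\frac{\rho_c}{2q_c^2(1+q_c^2)}.
\label{b}
\end{equation}
Differentiating (\ref{rho}) locates the fold at
$\hyp(-\frac12,\frac34;\frac14;k_c)=0$. Summing the series gives
\begin{equation}
k_c=0.5215,\quad q_c=0.9579,\quad \rho_c=0.8691,\quad W_c=-1.8146,\quad b=0.2470.
\end{equation}
From now on $W(\rho)$ refers to the stable branch $q>q_c$.

Second,
$G'=-\frac15(1-k)^{-1/2}\hyp(\frac32,\frac34;\frac94;k)$ has only negative
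Taylor coefficients. Hence $G\le1$, and $kG'/G$ is decreasing. It follows that
\begin{equation}
q\rho^2=c^2\sqrt{1-k}\,G^2\le c^2,\qquad
\frac{d\ln(q\rho^3)}{d\ln k}=\frac14-\frac{k}{2(1-k)}+\frac{3kG'}{G}
\ \ \text{is decreasing}.
\label{mono}
\end{equation}

\section{The holographic potential model}

\subsection{The soft mode}

We first show that exactly one mode of the string is gapless at the fold. The
fluctuation operators are listed in \cite{ZHRY}. The induced metric is
$e^{2\phi}(-dt^2+d\varsigma^2)$ with $e^{2\phi}=y^2f$. The coordinate
$\varsigma$ has a finite range, and the spectra are discrete.

The five modes on $S^5$ and the two modes along $x_1,x_2$ have positive
potential energies that contain only gradients. The Dirichlet conditions exclude
constants, so these modes are gapped. A fermionic zero mode would be
proportional to $\exp(\pm\int e^\phi d\varsigma)$. This grows like the inverse
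distance to one end of the interval and is not normalizable.

There remains the normal displacement in the $(x_3,y)$ plane. At the fold, a
change of $q$ leaves the endpoints fixed to first order, so $\partial_qy$ is a
zero mode. By (\ref{X}), $|\partial_qy|=|y'|\,\partial_qX$. With $u=y_0/y$,
\begin{equation}
\partial_qX=k_c^{3/4}\int_0^u\frac{\bar u^2\sqrt{1-k_c\bar u^4}}{(1-\bar u^4)^{3/2}}\,d\bar u
\equiv k_c^{3/4}\,\frac{u^3N(u^4)}{\sqrt{1-u^4}}.
\label{zero}
\end{equation}
This is positive, and the displacement of the tip, $dy_0/dq$, is nonzero. The
zero mode therefore has no node. By Sturm's theorem it is the simple ground
state of its operator, and all the other modes are gapped.

Let $\xi$ be the amplitude of the mode $-\partial_qy$. On static solutions
$\xi=q_c-q$ to first order. Expanding (\ref{NG}) gives the kinetic term
$\frac12gM\dot\xi^2$, with
\begin{equation}
M=\int dx_3\,\frac{q_c\,y^4(\partial_qy)^2}{(y^4-1)^2}
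=2k_c^{5/4}\int_0^1\frac{u^4N^2(u^4)\,du}{\sqrt{1-u^4}\,(1-k_cu^4)^{3/2}}.
\label{M}
\end{equation}
Differentiating (\ref{zero}) gives
$(3-s)N+4s(1-s)N'=\sqrt{1-k_cs}$, whose series solution is
\[
N(s)=\tfrac13+0.010371s+0.001624s^2+0.000383s^3+0.000110s^4+\dots.
\]
Each term of (\ref{M}) is then a beta function, and their sum is $M=0.0996$.

Next put $\delta=\rho_c-\rho$ and minimize the static energy over the gapped
modes at fixed $\xi$ and $\delta$. The result $g\mathcal W(\xi,\delta)$ is
smooth, and its critical points in $\xi$ are the static strings. At $\delta=0$
it has no linear or quadratic term in $\xi$. Its expansion is
\begin{equation}
\mathcal W=W_c-q_c\delta+\delta\,\xi-\frac b3\,\xi^3
+O(\xi^4,\ \delta\,\xi^2,\ \delta^2).
\label{normal}
\end{equation}
The coefficient of $\delta\,\xi$ follows because $\partial_\rho\mathcal W=q$ on
static strings. The coefficient of $\xi^3$ follows because
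$\partial_\xi\mathcal W=0$ must reproduce (\ref{b}).

As a check, the soft frequency near the fold is $\omega^2=2b(q-q_c)/M$. At
$y_0=1.1$ this linear formula gives $-1.37$. The value found in \cite{HMT} from
the full fluctuation equation is $-1.40$.

Loops of the gapped modes add a local effective Lagrangian. It has a Taylor
expansion in $\xi$, $\delta$ and time derivatives, and each loop costs a factor
$1/g$. The one-loop potential begins with $e_0+e_1\xi$. These two constants can
be read off from the ordinary zero-point energy $V_1(\rho)$ of the stable
string, which is defined by the determinants of \cite{CHR,ZHRY}:
\begin{equation}
V_1=e_0+\tfrac12\omega-e_1\sqrt{\delta/b}+O(\delta^{3/4}),
\qquad \omega^2=2\sqrt{b\delta}/M.
\end{equation}
The term $e_1\xi$ replaces $\delta\,\xi$ in (\ref{normal}) by
$\tilde\delta\,\xi$, where $\tilde\delta=\delta+e_1/g$.

The kinetic, linear and cubic terms balance at the scales
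\begin{equation}
\xi_*=(g^2Mb)^{-1/5},\qquad
\delta_*=b\,\xi_*^2=4.73\,\lambda^{-2/5},\qquad
\omega_*=gb\,\xi_*^3=3.29\,\lambda^{-1/10}.
\label{scales}
\end{equation}
With $\xi=\xi_*x$ we obtain
\begin{equation}
H_{\rm str}=g(W_c-q_c\delta)+e_0+\omega_*\,h(\tilde\delta/\delta_*)+O(g^{-3/5}),
\qquad
h(\mu)=-\frac12\partial_x^2+\mu x-\frac{x^3}{3}.
\label{Hstr}
\end{equation}
To verify the error term, count $\xi\sim g^{-2/5}$, $\delta\sim g^{-4/5}$ and
$\partial_t\sim g^{-1/5}$. The largest omitted classical terms are $g\xi^4$,
$g\delta\xi^2$, $g\delta^2$ and $g\xi\dot\xi^2$, together with
$g\dot\xi\dot\delta$ for moving quarks. All are of order $g^{-3/5}$. The omitted
loop terms are at most of order $g^{-4/5}$. Since $\omega_*\to0$, the gapped
modes are not excited.

\subsection{The complex potential}

The static potential is the energy of the lowest resonance of (\ref{Hstr}):
\begin{equation}
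\frac{V(r,T)}{\pi T}=g(W_c-q_c\delta)+e_0
+\omega_*\,\varepsilon(\tilde\delta/\delta_*)+O(\lambda^{-3/10}).
\label{V}
\end{equation}
Here $\varepsilon(\mu)$ is the lowest eigenvalue of $h(\mu)$ with the outgoing
condition. This condition amounts to square integrability on the line
$x\in e^{i\pi/10}\mathbb R$.

We use a theorem of Grecchi and Martinez \cite{GM}. For $|\arg\beta|<\pi$, the
lowest eigenvalue of $-\partial_u^2+u^2+i\sqrt\beta\,u^3$ is simple and analytic.
It equals $1+\beta\int_0^\infty\varrho(s)\,ds/(1+\beta s)$, where $\varrho$ is
positive and real-analytic. The substitution
$x=-\sqrt\mu+(4\mu)^{-1/8}u$ brings $h$ to this form, with
$1/\beta=-9\sqrt2\,\mu^{5/4}$. Therefore
\begin{equation}
\varepsilon(\mu)=-\frac23\mu^{3/2}+\frac{\mu^{1/4}}{\sqrt2}
\left[1+\int_0^\infty\frac{\varrho(s)\,ds}{s-9\sqrt2\,\mu^{5/4}}\right],
\label{eps}
\end{equation}
where the outgoing condition selects the limit from $\Imag\mu<0$.

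For $\mu>0$ the pole gives $\Imag\varepsilon<0$. For $\mu=|\mu|e^{-i\pi}$ each
of the three terms has a negative imaginary part. At $\mu=0$, rotation and
rescaling turn $h$ into $72^{-1/5}e^{-i\pi/5}(-\partial_u^2+iu^3)$. The operator
in brackets has lowest eigenvalue $1.156$ \cite{BB}, so
\begin{equation}
\varepsilon(0)=0.492\,e^{-i\pi/5}.
\end{equation}
Thus the potential is absorptive throughout the window $|\delta|\sim\delta_*$,
on both sides of $r_c$.

For $\mu\to-\infty$ the first term of (\ref{eps}) dominates. It reproduces the
complex saddle of \cite{AKT,CS} near $r_c$, including the choice of root. For
$\mu\to+\infty$ the well has frequency $\sqrt2\mu^{1/4}$ and barrier height
$\frac43\mu^{3/2}$. A cubic well of frequency $\Omega$ and height $U$ decays at
the rate $\Omega\sqrt{30S/\pi}\,e^{-S}[1+O(1/S)]$, with $S=36U/5\Omega$
\cite{CL}. Hence
\begin{equation}
\gamma(\mu)\equiv-2\,\Imag\varepsilon\simeq\mu^{1/4}\sqrt{\frac{60S}{\pi}}\;e^{-S},
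\qquad S(\mu)=\frac{24\sqrt2}{5}\,\mu^{5/4}.
\label{gamma}
\end{equation}
The classical terms omitted in (\ref{Hstr}) change $S$ by $O(g\delta^{7/4})$.
The prefactor is therefore reliable for $\delta\ll\lambda^{-2/7}$.

\subsection{The energy levels}

We now let the quarks move. Away from the fold the string follows them
adiabatically, and its energy is $gW+V_1$. Define
\begin{equation}
j=\frac{\ell}{\sqrt{g\hat m}},\qquad \sigma=q_c-\frac{2j^2}{\rho_c^3},
\end{equation}
and suppose that $\sigma>0$. By (\ref{mono}), $q\rho^3-2j^2$ then has exactly
one zero in $(0,\rho_c)$. The effective potential $W+j^2/\rho^2$ has one minimum
and rises from there to the fold, where its slope is $\sigma$.

To first order in $V_1$, the energy of a level is
\begin{equation}
E=g\left(W_c+j^2/\rho_c^2-\Delta\right)+\langle V_1\rangle.
\label{E}
\end{equation}
The deficit $\Delta$ is fixed by the Bohr-Sommerfeld condition
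\begin{equation}
\pi(n-\ell)=\sqrt{g\hat m}\;K(\Delta,j),\qquad K=\int\sqrt R\,d\rho,\qquad
R=W_c-W-j^2(\rho^{-2}-\rho_c^{-2})-\Delta.
\label{BS}
\end{equation}
The integral runs between the turning points, and $\langle\cdot\rangle$ is the
time average, with weight $R^{-1/2}d\rho$.

The classical orbit touches the fold when $\Delta=0$. With
$\Lambda=K(0,j)+\pi j$, this happens at
\begin{equation}
T_\infty=\frac{\Lambda^2}{2\pi^4}\,\frac{\sqrt\lambda\,m}{n^2},
\qquad \frac{\ell}{n}=\frac{\pi j}{\Lambda}.
\label{Tinf}
\end{equation}
Since $K(0,j)$ decreases with $j$, the ratio $\ell/n$ increases with $j$ and
determines it uniquely.

To find which levels have $\sigma>0$, integrate the first relation in
(\ref{mono}). This gives $W_c-W\le c^2(\rho^{-1}-\rho_c^{-1})$. So $K(0,j)$ is
at most its value for a Kepler orbit with apocentre $\rho_c$, and
\begin{equation}
\frac{\ell}{n}\ge\sqrt{\chi(2-\chi)},\qquad \chi=\frac{2j^2}{c^2\rho_c}.
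\end{equation}
At $\sigma=0$ we have $\chi=q_c\rho_c^2/c^2=0.504$, and the bound is $0.868$.
Every level with $\ell/n\le0.86$ therefore has $\sigma>0$.

At fixed $n$ and $\ell$, both $K$ and $j$ are proportional to $\sqrt T$. At
$\Delta=0$,
\[
\partial_\Delta K=-\frac12\int\frac{d\rho}{\sqrt R},\qquad
K-j\,\partial_jK=\int\frac{(W_c-W)\,d\rho}{\sqrt R}.
\]
Differentiating (\ref{BS}) with respect to $T$ then gives, to first order,
\begin{equation}
\Delta=D\left(1-\frac{T}{T_\infty}\right),\qquad D=\langle W_c-W\rangle>0.
\label{Delta}
\end{equation}

\subsection{The melting temperature}

Near the fold the soft mode need not be adiabatic, so we keep it as a dynamical
variable. Adding the radial kinetic energy and the linearized centrifugal term
to (\ref{Hstr}) gives
\begin{equation}
H-E=\frac{p^2}{\hat m}+g\sigma\delta_0-g(\sigma-\xi)\,\tilde\delta+\omega_*h(0).
\label{HE}
\end{equation}
By (\ref{E}), the constant $\delta_0$ is
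\begin{equation}
\sigma\delta_0=\Delta-\frac Cg,\qquad C=\langle V_1\rangle-e_0-\sigma e_1.
\label{delta0}
\end{equation}

Equation (\ref{HE}) is linear in $\tilde\delta$, which acts as $-i\partial_p$ in
momentum space. Define
\[
t=-\frac{p}{g\sigma},\qquad d(t)=\delta_0+\sigma v^2t^2,\qquad
\Psi(p,\xi)=e^{-ig\sigma\int^td(t')\,dt'}\,\psi(t,\xi).
\]
Then $(H-E)\Psi=0$ becomes, with no further approximation,
\begin{equation}
\left(1-\frac{\xi}{\sigma}\right)i\partial_t\psi
=\left[\omega_*h(0)+g\,d(t)\,\xi\right]\psi.
\end{equation}
The term $\xi/\sigma$ is of relative order $g^{-2/5}$, like the terms already
omitted. Dropping it and setting $\tau=\omega_*t$, we arrive at
\begin{equation}
i\partial_\tau\psi=h(\mu+w^2\tau^2)\,\psi,\qquad
\mu=\frac{\delta_0}{\delta_*},\qquad
w=\frac{v}{\omega_*}\sqrt{\frac{\sigma}{\delta_*}},\qquad
v=\frac{g\Lambda}{\pi n}.
\label{master}
\end{equation}

The quarks approach the fold for $\tau<0$ and recede from it for $\tau>0$. The
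norm of $\psi$ measures their flux. We start in the ground state of the well at
$\tau=-\infty$, and call $P(\mu,w)$ the probability left in the well at
$\tau=+\infty$. This is the probability of surviving one radial period. Let
$\Phi(w)$ be the largest solution of
\begin{equation}
P(\Phi,w)=\tfrac12.
\end{equation}
Combining (\ref{Delta}) and (\ref{delta0}) gives our main result:
\begin{equation}
\boxed{\;T_d=T_\infty\left[1-\frac{\sigma\,\delta_*}{D}\,\Phi(w)
-\frac{2\pi C}{D\sqrt\lambda}+o(\lambda^{-1/2})\right],
\qquad \delta_*=4.73\,\lambda^{-2/5}.\;}
\label{Td}
\end{equation}

At fixed $w$ the omitted terms change $P$ by $O(g^{-2/5})$, and
$v^2=O(g^{-6/5})$. The remainder in (\ref{Td}) is then $O(\lambda^{-3/5})$,
provided the root $\Phi$ is simple. We will see that it is simple in both limits
of $w$, and we estimate the remainder there separately.

The term with $C$ is the ordinary one-loop correction. If one approximates $V_1$
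by $-1.3346\,W/2\pi$, which is exact in vacuum \cite{CHR}, then
$2\pi C/D=1.3346$. This reproduces the factor $1-1.3346/\sqrt\lambda$ in the
formula of \cite{ZWH}. The term with $\Phi$ has no counterpart there.

\section{Results}

\subsection{The classical limit}

We first show that $\Phi$ is entirely a finite-coupling effect. Put
$x=w\tau+\eta$. Up to a function of $\tau$ alone, the Hamiltonian of
(\ref{master}) in this uniformly moving frame is
\begin{equation}
\mathcal E=\frac12p_\eta^2+\mu\eta-w\tau\eta^2-\frac{\eta^3}{3},
\qquad \frac{d\mathcal E}{d\tau}=-w\eta^2.
\label{moving}
\end{equation}
The classical solution that starts at the bottom of the well has
$\eta\simeq\mu/2w\tau$ and $\mathcal E\to0$ as $\tau\to-\infty$. For $\mu\neq0$
it follows that $\mathcal E<0$ at all finite times. But $\mathcal E\ge0$
wherever $\eta=0$, so $\eta$ never changes sign.

If $\mu>0$, then $\eta<0$ for ever and the string stays inside the barrier. If
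$\mu<0$, then $\eta>0$, and $\ddot\eta=2w\tau\eta+\eta^2-\mu$ drives it to
infinity. The classical threshold is thus exactly $\mu=0$, for every $w$.

\subsection{Slow passage}

For $w\to0$ the state follows the lowest resonance adiabatically, and
\begin{equation}
-\ln P\simeq\frac1w\int_{-\infty}^\infty\gamma(\mu+s^2)\,ds.
\end{equation}
We showed that $\gamma>0$ everywhere, so $P=1/2$ requires $\mu\gg1$. We may then
use (\ref{gamma}), and Laplace's method gives
\begin{equation}
-\ln P\simeq\frac{\gamma(\mu)}{w}\sqrt{\frac{\pi}{S'(\mu)}}
=\frac{4\sqrt3}{w}\,\mu^{3/4}e^{-S(\mu)}.
\end{equation}
This equals $\ln2$ at a simple root, and
\begin{equation}
\Phi(w)\simeq\left[\frac{5}{24\sqrt2}\ln\frac1w\right]^{4/5},\qquad w\to0.
\label{slow}
\end{equation}
The leading term is unchanged if $1/2$ is replaced by any other fixed
probability. When $n$ is a power of $\lambda$, $\mu$ grows only
logarithmically. The remainder in (\ref{Td}) is then $\lambda^{-3/5}$ times a
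power of $\ln\lambda$.

\subsection{Fast passage}

For $w\to\infty$, put $\kappa=(2w)^{1/3}$, $s=\kappa\tau$ and
$\eta=\kappa^{-1/2}\zeta$ in (\ref{moving}). Evolution in $s$ is generated by
\begin{equation}
\frac12p_\zeta^2-\frac12s\zeta^2+\nu\zeta-\frac a3\zeta^3,\qquad
\nu=\kappa^{-3/2}\mu,\qquad a=\kappa^{-5/2}\ll1.
\end{equation}
The quadratic part gives the Airy equation. In its interaction picture
\begin{equation}
\zeta(s)=\sqrt\pi\,\left[\Bi(s)\,Q-\Ai(s)\,\Pi\right],\qquad [Q,\Pi]=i.
\end{equation}
As $s\to-\infty$ the quadratic part tends to $\frac12|s|^{1/2}(Q^2+\Pi^2)$. The
initial state is therefore $\psi_0=\pi^{-1/4}e^{-Q^2/2}$.

As $s\to+\infty$ we have $\Ai/\Bi\to0$, so the sign of $Q$ decides on which side
the state leaves the top of the barrier. It does not cross again: by
(\ref{moving}) its energy falls far below zero, and later tunnelling is
exponentially small in $1/a^2$. Hence $P$ is the final probability of $Q<0$.

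The perturbation $\nu\zeta$ translates $Q$ by
$-\sqrt\pi\,\nu\int\Ai\,ds=-\sqrt\pi\,\nu$. At $a=0$ this gives
\begin{equation}
P=\frac12\left[1+\mathrm{erf}(\sqrt\pi\,\nu)\right]=\frac12+\nu+O(\nu^3).
\label{erf}
\end{equation}
At large $|\nu|$ this joins the classical result of section 4.1.

To first order in $a$, the cubic term contains the operators $Q^3$, $\Pi Q\Pi$,
$Q\Pi Q$ and $\Pi^3$. The first two add a purely imaginary term to $\psi_0$ and
leave the density unchanged. The third changes the density by a multiple of
$\partial_Q(Q^2\psi_0^2)$, whose integral over $Q<0$ vanishes. Only $\Pi^3$
contributes. It adds to the wave function
\begin{equation}
\frac a3\pi^{3/2}I\,\psi_0'''=\frac a3\pi^{3/2}I\,(3Q-Q^3)\,\psi_0,\qquad
I=\int_{-\infty}^\infty\Ai^3(s)\,ds=\frac{\Gamma^2(\frac13)}{4\pi^2},
\end{equation}
where the last integral is taken from \cite{DLMF}. Since
$\int_{-\infty}^0(3Q-Q^3)e^{-Q^2}dQ=-1$, we get
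\begin{equation}
P=\frac12+\nu-\frac{2\pi}{3}I\,a+\dots.
\end{equation}
The root is again simple, and
\begin{equation}
\Phi(w)\simeq\frac{\Gamma^2(\frac13)}{6\pi}\,(2w)^{-1/3},\qquad w\to\infty.
\label{fast}
\end{equation}

In this regime $\xi$ reaches values of order $v^{2/3}$, and $\delta$ values of
order $v^{4/3}$. The omitted terms are smaller than the retained ones by a
factor $v^{2/3}$, so they move the threshold in $\delta_0$ by $O(v^2)$. By
(\ref{range}) this is $o(\lambda^{-1/2})$.

Unlike (\ref{slow}), the value (\ref{fast}) is specific to $P=1/2$. The rise of
$P$ from $0$ to $1$ takes place over the wider interval $|\mu|\sim\sqrt w$ and
is described by (\ref{erf}).

\subsection{Explicit values}

Table \ref{tab1} lists the imaginary part of the potential (\ref{V}). The first
two entries vanish in the saddle-point treatments \cite{AKT,CS}.

\begin{table}[ht]
\centering
\caption{Leading behaviour of $\Imag V$ at large $\lambda$, with
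$\delta=\pi T(r_c-r)$.}
\label{tab1}
\begin{tabular}{ll}
\toprule
range & $-\Imag V/T$\\
\midrule
$\lambda^{-2/5}\ll\delta\ll\lambda^{-2/7}$ &
$15.1\,\lambda^{1/4}\delta^{7/8}\exp(-0.973\sqrt\lambda\,\delta^{5/4})$\\
$\delta=0$ & $2.99\,\lambda^{-1/10}$\\
$\lambda^{-2/5}\ll-\delta\ll1$ & $0.671\sqrt\lambda\,|\delta|^{3/2}$\\
\bottomrule
\end{tabular}
\end{table}

For the melting temperature, consider small $\ell/n$, so that $j\to0$ and
$\sigma\to q_c$. Two integrals are needed. The substitution $k=k_cz^8$ in
(\ref{rho}) and (\ref{W}) makes both integrands smooth on $0\le z\le1$, and
Simpson's rule, applied by hand, gives
\begin{equation}
\Lambda=\int_0^{\rho_c}\sqrt{W_c-W}\,d\rho=1.711,\qquad
\frac\Lambda D=\int_0^{\rho_c}\frac{d\rho}{\sqrt{W_c-W}}=1.239.
\end{equation}
Equation (\ref{Td}) becomes
\begin{equation}
T_d=0.0150\,\frac{\sqrt\lambda\,m}{n^2}
\left[1-3.28\,\Phi(w)\,\lambda^{-2/5}+O(\lambda^{-1/2})\right],
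\qquad w=0.0118\,\frac{\lambda^{4/5}}{n}.
\end{equation}
For comparison, the truncated Coulomb potentials of \cite{HR,ZWH} give the
leading coefficients $0.0134$ (F-ansatz) and $0.0217$ (U-ansatz) at large $n$.

Table \ref{tab2} shows the two limits of the correction. Both entries are
positive, and both are parametrically larger than $\lambda^{-1/2}$.

\begin{table}[ht]
\centering
\caption{Leading finite-coupling correction to $T_d$ for $\ell\ll n$.}
\label{tab2}
\begin{tabular}{ll}
\toprule
range & $1-T_d/T_\infty$\\
\midrule
$\lambda^{3/4}\ll n\ll\lambda^{4/5}$ & $4.35\,n^{1/3}\lambda^{-2/3}$\\
$n\gg\lambda^{4/5}$ & $0.71\,[\ln(n/\lambda^{4/5})]^{4/5}\,\lambda^{-2/5}$\\
\bottomrule
\end{tabular}
\end{table}

Finally, nearly circular orbits have $\sigma<0$. Such a level is lost at a
maximum $\rho_b<\rho_c$ of the effective potential, where no string mode is
soft. Let $R_b$ be $R$ at $\Delta=0$ with $\rho_c$ replaced by $\rho_b$. The
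variation that led to (\ref{Delta}), applied to the potential $W+V_1/g$, gives
\begin{equation}
1-\frac{T_d}{T_\infty}\simeq\frac{2\pi}{\sqrt\lambda}\,
\frac{\int[V_1-V_1(\rho_b)]\,R_b^{-1/2}d\rho}{\int[W(\rho_b)-W]\,R_b^{-1/2}d\rho},
\end{equation}
where $T_\infty$ is given by (\ref{Tinf}) with $R_b$ in place of $R$. For these
levels the correction is of the ordinary one-loop type.

\section{Conclusion}

We have derived the finite-coupling correction to the melting temperature from
the real-time dynamics of the string. For non-relativistic levels with
$\ell/n\le0.86$, melting is caused by quantum decay of the string at the outer
turning point of the orbit. The correction scales as $\lambda^{-2/5}\Phi(w)$,
and it cannot be obtained from any finite order of the static potential in
$\lambda^{-1/2}$. The same analysis gives the complex potential across $r_c$. It
supplies the quantum correction near $r_c$ left open in \cite{AKT}, and it
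brings the imaginary part into the calculation of $T_d$, as proposed in
\cite{ZWH}.

The result has three limitations. First, we have evaluated $\Phi$ only in its
two limits. These cover $n\sim\lambda^s$ for every $s>3/4$ except $s=4/5$. At
$s=4/5$ one must solve (\ref{master}), and we have not shown that $\Phi$ is
positive for all $w$.

Second, we do not obtain melting temperatures for $J/\psi$ and $\Upsilon$. In
the customary range $5.5<\lambda<6\pi$ the scale $\delta_*$ exceeds $\rho_c$,
so the asymptotic regime is not reached. This also bears on the numbers in
\cite{ZWH}. At $\rho=0.754$, where the classical free energy vanishes, our
leading formula gives $S\approx0.065\sqrt\lambda<0.3$. At such couplings the
string at that separation is not long-lived, and a one-loop expansion about it
is not under control.

Third, we have worked at $N_c=\infty$. At finite $N_c$ the plasma can excite the
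soft mode, and thermal activation will compete with tunnelling. Equation
(\ref{master}) coupled to a bath would be the starting point for that problem.

\begin{thebibliography}{99}
\bibitem{MS} T.~Matsui and H.~Satz, Phys. Lett. B {\bf 178}, 416 (1986).

\bibitem{Laine} M.~Laine, O.~Philipsen, P.~Romatschke and M.~Tassler,
JHEP {\bf 03}, 054 (2007).

\bibitem{Mal} J.~M.~Maldacena, Adv. Theor. Math. Phys. {\bf 2}, 231 (1998);
Phys. Rev. Lett. {\bf 80}, 4859 (1998).

\bibitem{RTY} S.-J.~Rey, S.~Theisen and J.-T.~Yee, Nucl. Phys. B {\bf 527}, 171
(1998); A.~Brandhuber, N.~Itzhaki, J.~Sonnenschein and S.~Yankielowicz,
Phys. Lett. B {\bf 434}, 36 (1998).

\bibitem{HR} D.~Hou and H.-c.~Ren, JHEP {\bf 01}, 029 (2008) [arXiv:0710.2639].

\bibitem{WHR} Y.~Wu, D.~Hou and H.-c.~Ren, Phys. Rev. C {\bf 87}, 025203 (2013).

\bibitem{CHR} S.-x.~Chu, D.~Hou and H.-c.~Ren, JHEP {\bf 08}, 004 (2009);
V.~Forini, JHEP {\bf 11}, 079 (2010) [arXiv:1009.3939].

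\bibitem{ZHRY} Z.-q.~Zhang, D.~Hou, H.-c.~Ren and L.~Yin, JHEP {\bf 07}, 035
(2011) [arXiv:1104.1344].

\bibitem{ZWH} Z.-q.~Zhang, Y.~Wu and D.~Hou, ``Melting temperature of heavy
quarkonium with a holographic potential up to sub-leading order'',
arXiv:1504.02606.

\bibitem{AKT} J.~L.~Albacete, Y.~V.~Kovchegov and A.~Taliotis,
Phys. Rev. D {\bf 78}, 115007 (2008) [arXiv:0807.4747].

\bibitem{CS} E.~Craft and B.~Scheihing-Hitschfeld, ``Dynamics of color screening
in strongly coupled plasmas'', arXiv:2612.17857.

\bibitem{ND} J.~Noronha and A.~Dumitru, Phys. Rev. Lett. {\bf 103}, 152304
(2009); S.~I.~Finazzo and J.~Noronha, JHEP {\bf 11}, 042 (2013).

\bibitem{ASS} J.~J.~Friess, S.~S.~Gubser, G.~Michalogiorgakis and S.~S.~Pufu,
JHEP {\bf 04}, 079 (2007); S.~D.~Avramis, K.~Sfetsos and K.~Siampos,
Nucl. Phys. B {\bf 769}, 44 (2007).

\bibitem{HMT} K.~Hashimoto, K.~Murata and N.~Tanahashi, ``Chaos of Wilson loop
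from string motion near black hole horizon'', arXiv:1803.06756.

\bibitem{KMMW} M.~Kruczenski, D.~Mateos, R.~C.~Myers and D.~J.~Winters,
JHEP {\bf 07}, 049 (2003).

\bibitem{PSZ} K.~Peeters, J.~Sonnenschein and M.~Zamaklar, arXiv:hep-th/0606195;
K.~Jensen, A.~Karch and J.~Price, arXiv:0801.2401.

\bibitem{FL} T.~Faulkner and H.~Liu, ``Meson widths from string worldsheet
instantons'', arXiv:0807.0063.

\bibitem{CL} A.~O.~Caldeira and A.~J.~Leggett, Ann. Phys. {\bf 149}, 374 (1983).

\bibitem{Garg} A.~Garg, Phys. Rev. B {\bf 51}, 15592 (1995).

\bibitem{RDG} D.~Ryvkine, M.~I.~Dykman and B.~Golding, ``Scaling and crossovers
in activated escape near a bifurcation point'', arXiv:cond-mat/0312169.

\bibitem{GM} V.~Grecchi and A.~Martinez, ``The spectrum of the cubic
oscillator'', arXiv:1201.2797, Theorems 2.1 and 2.2.

\bibitem{BB} C.~M.~Bender and S.~Boettcher, Phys. Rev. Lett. {\bf 80}, 5243
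(1998).

\bibitem{DLMF} NIST Digital Library of Mathematical Functions, \S9.11.
\end{thebibliography}
\end{document}
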